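\documentclass[]{article}
\usepackage{amsmath,amssymb}

\def\twoone{$\left|2,1\right\rangle$}
\def\oneminusone{$\left|1,-1\right\rangle$}
\def\Rb{${}^{87}\mathrm{Rb}$}
\def\etal{\emph{et al.}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vh}{\hat{\mathbf{v}}}
\newcommand{\bet}{\boldsymbol{\eta}}

\title{Matched Potentials for the Clock States of \Rb\\ in a Spherically Averaged Magnetic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \oneminusone\ and \twoone\ states of \Rb\ in a time-averaged
magnetic trap whose bias field is swept over a sphere. When the radius of the
sphere is 2.15~G, two thirds of the usual ``magic'' field, the linear and
quadratic differential Zeeman shifts cancel at every point of the trap. In the
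adiabatic, time-averaged description the two potentials then agree, up to a
constant, to $10^{-4}$~Hz over a depth of 24~$\mu$K. This is two million times
better than a static magic trap and, at microkelvin energies, four orders of
magnitude better than the rf-dressed trap. We show that the residual and the
range of the cancellation are both optimal among uniform bias fields, and we
give a smooth waveform which realizes it to any chosen order. We also calculate
the leading corrections due to the finite sweep frequency and find conditions
under which they cancel through fourth order in position.
\end{abstract}

\section{INTRODUCTION}

Two hyperfine states which feel the same trapping potential can serve as an
atomic clock, or as the two components of a fully overlapping quantum fluid.
Hall \etal~\cite{Hall98} identified such a pair in \Rb. The \oneminusone\ and
\twoone\ states have equal magnetic moments near 3.2~G, and in a time-averaged
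orbiting potential (TOP) trap~\cite{Petrich95} their equilibrium positions can
be made to coincide by a suitable choice of rotating field. The same pair, held
near the magic field $B_m=3.229$~G~\cite{Harber02}, now underlies atom-chip
clocks~\cite{Treutlein04,Szmuk15}.

Even at $B_m$ the two potentials differ by an amount quadratic in the potential
energy. The best remedies known to us use dressing fields. S\'ark\'any
\etal~\cite{Sarkany14} cancelled the first two field derivatives of the
transition frequency with microwaves, and calculated plateaus flat to 0.1~Hz
over 100~mG. Kazakov and Schumm~\cite{Kazakov15} showed that rf dressing removes
the quadratic term in the transverse plane of an Ioffe--Pritchard trap without
gravity, which reduces the mismatch by almost two orders of magnitude at
1~$\mu$K. Foxon \etal~\cite{Foxon25} have applied two microwave tones to
rf-dressed states. These schemes remove a few terms of an expansion about one
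operating point.

In this paper we show that a TOP trap with a three-axis bias field can match the
potentials throughout its volume, with no dressing field. The ingredients have
precedents: three-axis bias fields have been used to shape TOP
traps~\cite{Sackett23}, adiabatic field rotation has been used or proposed to
average away shifts in trapped ions~\cite{Lange20,Sutherland23}, and our
averaging formula is the one behind Newton's shell theorem. What appears to be
new is that a spherical average cancels the Breit--Rabi curvature identically.
Since the field must be swept at a finite rate, we also examine the corrections
which this brings. The work is entirely analytical.

\section{THE TIME-AVERAGED TRAP}
\label{sec:trap}

The atoms experience a field
\begin{equation}
\mathbf B(\mathbf r,t)=\mathbf B_b(t)+\bb(\mathbf r),
\end{equation}
where the bias $\mathbf B_b$ is uniform in space and repeats with frequency $f$.
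The static part $\bb$ includes the quadrupole field
$B_q'(x\hat{\mathbf x}+y\hat{\mathbf y}-2z\hat{\mathbf z})$ and any stray field.
We regard the potentials as functions of $\bb$, so that the geometry of the
static field is immaterial, and we write $s=|\bb|$.

Until Sec.~\ref{sec:finite} we make the two standard approximations of TOP trap
theory: the spin follows the field adiabatically, and the atoms respond only to
the average $\av{\cdots}$ of their energy over one period. Let $E_+(B)$ and
$E_-(B)$ be the energies of \twoone\ and \oneminusone\ in a field of magnitude
$B$, and let $\delta(B)=(E_+-E_-)/h-\nu_{\rm hfs}$. The difference between the
two potentials, in frequency units and less the hyperfine splitting, is
\begin{equation}
D(\bb)=\av{\delta(|\mathbf B_b+\bb|)}+\frac{f}{\pi}\,\Omega(\bb).
\label{eq:D}
\end{equation}
Gravity acts equally on both states and does not appear. The last term comes
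from the geometric phase~\cite{Berry84}, which is opposite for $m_f=\pm1$; here
$\Omega$ is the solid angle swept out by the total field in one period. For a
circular bias this term is the first-order effect of the fictitious field
$B_\omega$ of Ref.~\cite{Hall98}.

We need two properties of $\Omega$. It is the solid angle of a fixed loop seen
from the point $-\bb$, and so, like the scalar potential of a current loop, it
is a harmonic function of $\bb$ wherever the total field never vanishes. Also,
it is zero for every such $\bb$ if the bias retraces its own path,
$\mathbf B_b(-t)=\mathbf B_b(t)$.

\section{TWO MATCHED POTENTIALS}

\subsection{Differential Zeeman Shift}

The Breit--Rabi formula gives
\begin{equation}
\delta(B)=-aB+\frac{\nu_{\rm hfs}}{2}
\left(\sqrt{1+x+x^2}+\sqrt{1-x+x^2}-2\right),
\qquad x=\frac{4pB}{\nu_{\rm hfs}},
\end{equation}
where $a=2g_I\mu_n/h=2785.7$~Hz/G,
$p=(g_J\mu_B+g_I\mu_n)/4h=700.98$~kHz/G, and
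$\nu_{\rm hfs}=6.834683$~GHz~\cite{Steck}. Here and below we use the Legendre
expansion
\begin{equation}
\sqrt{1+2cx+x^2}=\sum_{l\ge0}(-1)^lP_l(c)
\left[\frac{x^{l+2}}{2l+3}-\frac{x^l}{2l-1}\right],
\qquad |c|\le1,\quad |x|<1 .
\label{eq:legendre}
\end{equation}
With $c=\pm\frac12$ the odd powers cancel, leaving
\begin{equation}
\delta(B)=-aB+\beta B^2+\gamma B^4+\delta_6(B),
\label{eq:delta}
\end{equation}
where
\begin{equation}
\beta=\frac{6p^2}{\nu_{\rm hfs}}=431.36~\mathrm{Hz/G^2},\qquad
\gamma=\frac{6p^4}{\nu_{\rm hfs}^3}=4.54\times10^{-6}~\mathrm{Hz/G^4}.
\end{equation}
The coefficient of $x^n$ in Eq.~(\ref{eq:legendre}) is at most $2/(2n-1)$ in
magnitude for $n\ge2$, so in weak fields
$|\delta_6|<6\times10^{-12}\,(B/\mathrm G)^6$~Hz.

The magic field is $B_m=a/2\beta$. The mean of the two energies is $hpB$ plus a
constant, with relative corrections of order $x^2\sim10^{-6}$. In a static trap
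whose minimum is at $B_m$, an atom of potential energy $U$ therefore suffers a
differential shift $\beta(U/hp)^2$.

\subsection{Averaging Over a Sphere}
\label{sec:sphere}

Suppose that $\mathbf B_b=R\,\bn(t)$, where the unit vector $\bn$ retraces its
path and spends equal times in equal areas of the unit sphere. (We construct
waveforms which approach this ideal in Sec.~\ref{sec:wave}.) The cosine $c$ of
the angle between $\bn$ and $\bb$ is then uniformly distributed, and
$B^2=R^2+s^2+2Rsc$. For $s<R$,
\begin{equation}
\av{B^k}=\frac{1}{2Rs}\int_{R-s}^{R+s}B^{k+1}\,dB .
\label{eq:shell}
\end{equation}
In particular,
\begin{equation}
\av{B}=R+\frac{s^2}{3R},\qquad
\av{B^2}=R^2+s^2,\qquad
\av{B^4}=R^4+\frac{10}{3}R^2s^2+s^4 .
\label{eq:moments}
\end{equation}
These expressions are exact. Inside the sphere $\av B$ and $\av{B^2}$ have the
same shape, and the two large terms of Eq.~(\ref{eq:delta}) can be balanced
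everywhere at once. We obtain
\begin{equation}
D(\bb)-D(0)=Cs^2+\gamma s^4,\qquad
C=\beta-\frac{a}{3R}+\frac{10}{3}\gamma R^2,
\label{eq:main}
\end{equation}
apart from the contribution of $\delta_6$, which is below $10^{-7}$~Hz for the
fields of interest. The coefficient $C$ vanishes at a radius which is equal, to
two parts in $10^7$, to
\begin{equation}
R_0=\frac{a}{3\beta}=\frac23B_m=2.153~\mathrm G .
\end{equation}
This is our principal result: at this radius
\begin{equation}
|D(\bb)-D(0)|<10^{-4}~\mathrm{Hz}
\quad\mbox{for every static field with } |\bb|<R_0 .
\label{eq:result}
\end{equation}

The mechanism is seen by writing the first two terms of $\av\delta$ as a
constant plus $\beta[(\av B-B_m)^2+\mathrm{Var}\,B]$. As an atom moves outward,
its mean field rises toward $B_m$ while the variance grows, and the two changes
compensate.

The common potential is $U=hps^2/3R$. In a quadrupole field it is harmonic all
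the way out to the surface swept by the field zero, with
\begin{equation}
\omega_z^2=4\omega_\perp^2=\frac{8hpB_q'^2}{3MR},
\label{eq:omega}
\end{equation}
where $M$ is the atomic mass. Its depth is $hpR_0/3=h\times503$~kHz, or
24~$\mu$K. The residual $\gamma s^4$ is smaller than the shift in a static magic
trap at the same energy by the factor $9\gamma R_0^2/\beta=4.4\times10^{-7}$.

Gravity lowers the depth and displaces both clouds to $s/R=3Mg/4hpB_q'$, which
is 0.37 at the gradient of 61.5~G/cm used in Ref.~\cite{Hall98}. Since
Eq.~(\ref{eq:result}) holds throughout the sphere, the two states share their
equilibrium position and their oscillation frequencies at any gradient which
supports them.

\subsection{Limits for an Arbitrary Bias Field}

It is natural to ask whether another waveform could do better. Take any
periodic, uniform bias for which the field zero stays outside the ball
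$s\le b_0$, so that $B_b(t)>b_0$ at all times. (A static offset can be absorbed
in $\mathbf B_b$, so the center of the ball is arbitrary.) Let $\Delta$ be the
difference between the largest and smallest values of $D$ in this ball, and let
$\bar D(s)$ be the mean of $D$ over the directions of $\bb$.

The geometric term is harmonic and contributes only a constant to $\bar D$. For
the other term we apply Eq.~(\ref{eq:moments}) at each instant, now averaging
over the direction of $\bb$. Apart from $\delta_6$,
\begin{equation}
\bar D(s)-\bar D(0)=Cs^2+\gamma s^4,\qquad
C=\beta-\frac a3\av{\frac1{B_b}}+\frac{10}{3}\gamma\av{B_b^2}.
\label{eq:general}
\end{equation}
Every value of $\bar D$ lies between the extremes of $D$, and
\begin{equation}
\bar D(0)-2\bar D(b_0/\sqrt2)+\bar D(b_0)=\tfrac12\gamma b_0^4
\end{equation}
whatever the value of $C$. Hence $\Delta\ge\gamma b_0^4/4$. Furthermore,
$\av{1/B_b}<1/b_0$ implies $C>\beta(1-R_0/b_0)$. Restoring $\delta_6$, we have
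our second result,
\begin{equation}
\Delta\ \ge\ \max\left\{\tfrac14\gamma b_0^4,\ \beta b_0(b_0-R_0)\right\}
-2\max|\delta_6| ,
\label{eq:limit}
\end{equation}
where the last maximum is over the fields which occur in the ball.

The sphere attains the first bound for $b_0<R$ when $R$ is trimmed to make
$C=-\gamma b_0^2$. The second bound shows that the cancellation cannot be
extended beyond $R_0$; a ball of radius 2.2~G already has $\Delta>40$~Hz.
Equation~(\ref{eq:general}) also applies to the 9.4~G operating point of
Ref.~\cite{Hall98}, where $C>330$~Hz/G$^2$. The minima of the two potentials
coincide there, but their curvatures must differ.

\subsection{Creating the Bias Field}
\label{sec:wave}

A smooth closed curve cannot cover a sphere uniformly, but it can reproduce the
uniform average of all spherical harmonics up to a given degree $L$. Such design
curves have been studied by Ehler and Gr\"ochenig~\cite{Ehler23}, and quadrature
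along spherical Lissajous curves by Erb~\cite{Erb18} and Kunis~\cite{Kunis26}.
We start from a curve of the latter kind, with weights of the classical Fej\'er
type, and then fold it smoothly so that it retraces itself.

Let $L=2N+1\ge3$, and define
\begin{align}
\bn(\theta)&=(\sin\theta\cos2L\theta,\ \sin\theta\sin2L\theta,\ \cos\theta),\\
w(\theta)&=1-2\sum_{k=1}^{N}\frac{\cos2k\theta}{4k^2-1}.
\end{align}
The weight $w$ is the truncated Fourier series of $\frac\pi2|\sin\theta|$. Since
$\sum_{k\le N}2/(4k^2-1)=1-1/L$, we have $w\ge1/L$ and
$\left|w-\frac\pi2|\sin\theta|\right|\le1/L$, and therefore
$|\sin\theta|\le4w/\pi$.

For $l\le L$, the product $w\,Y_{lm}(\bn(\theta))$ is $e^{2imL\theta}$ times a
trigonometric polynomial of degree at most $2L-1$. Its mean over $\theta$
vanishes if $m\ne0$. If $m=0$ we may replace $w$ by $\frac\pi2|\sin\theta|$,
because the omitted frequencies exceed $L$, and the mean is then the spherical
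one. In all cases the product has degree less than $J=2L(L+1)$.

To fold the curve, let $X=\cosh(1/J)$ and $\lambda=1/\cosh(1/2J)$, so that
$X=2/\lambda^2-1$. We put
\begin{align}
\theta(u)&=\frac\pi2+2\arcsin(\lambda\cos u),\\
W(u)&=1+\sum_{k=1}^{J}\left[P_k(X)-P_{k-1}(X)\right]\cos2ku ,
\end{align}
and we relate the parameter $u$ to the time by
\begin{equation}
2\pi ft=\int_0^u w(\theta(u'))\,W(u')\,du' .
\label{eq:time}
\end{equation}
The coefficients in $W$ are positive and sum to $P_J(X)-1$. Moreover
$P_J(\cosh\xi)\le\cosh J\xi$, the left side being a convex combination of the
functions $\cosh(J-2j)\xi$. It follows that $W\ge2-\cosh1>0.456$, and that
$\bn(t)$ is analytic and even in $t$.

We must check that the fold preserves the averages. The Chebyshev polynomials
satisfy
\begin{equation}
1+2\sum_{k\ge1}q^kT_{2k}(y)=\frac{1-q^2}{1-2(2y^2-1)q+q^2}.
\end{equation}
For $y=\lambda^{-1}\cos\alpha$, the quantity $2y^2-1$ oscillates sinusoidally
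between $-1$ and $X$, and the mean of the right side over $\alpha$ is
$(1-q)/\sqrt{1-2Xq+q^2}$. The mean of $T_{2k}(\lambda^{-1}\cos\alpha)$ is thus
$[P_k(X)-P_{k-1}(X)]/2$, which for $1\le k\le J$ is also the mean of
$W(u)T_{2k}(\cos u)$. By linearity, $W(u)Q(\lambda\cos u)$ and $Q(\cos\alpha)$
have the same mean for every even polynomial $Q$ of degree at most $2J$.

Now write $\sigma=\theta-\pi/2$. We have
$\cos k\sigma=(-1)^kT_{2k}(\lambda\cos u)$, whose $W$-weighted mean is
consequently zero for $1\le k\le J$. The weighted mean of $\sin k\sigma$ is zero
by the symmetry $u\to\pi-u$. Trigonometric polynomials in $\theta$ of degree at
most $J$ are therefore averaged uniformly. We conclude that $\bn(t)$ has period
$1/f$, and that its time averages agree with spherical averages through degree
$L$.

For this waveform $\Omega=0$, and $\av{B^2}$ and $\av{B^4}$ are given exactly by
Eq.~(\ref{eq:moments}). In the expansion (\ref{eq:legendre}) of $B$ only the
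terms with $l>L$ are in error, each by at most $R\eta^l/(2l-1)$, where
$\eta=s/R$. At the radius where $C=0$,
\begin{equation}
|D(\bb)-D(0)|\le\gamma s^4+\frac{aR\,\eta^{L+1}}{(2L+1)(1-\eta)}
+2\max|\delta_6| .
\label{eq:bound}
\end{equation}
For example, $L=21$ gives less than $10^{-4}$~Hz for static fields of up to
1.07~G in any direction. Finally, $|d\theta/du|\le2$, and the bounds on $w$ and
$W$ give a limit on the rotation rate,
\begin{equation}
\frac{|\dot\bn|}{2\pi}\le\frac{2f\sqrt{1+4L^2\sin^2\theta}}{wW}<12Lf .
\label{eq:speed}
\end{equation}

\subsection{Effect of a Finite Frequency}
\label{sec:finite}

We now relax the two approximations of Sec.~\ref{sec:trap}, using perturbation
theory in $Lf/pR$ and $\nu_z/f$, where $\nu_z=\omega_z/2\pi$. Because the
waveform is even in time, shifts odd in the sweep rate vanish. Two corrections
remain at second order.\footnote{We omit terms of order $\nu_z^2/pR$, which
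arise from the motion of the atom through the inhomogeneous field and occur in
static traps as well. The geometric Lorentz force is opposite for the two
states, but its time average is proportional to $\av{\mathbf B/B^3}$, which
vanishes inside a uniform shell.} We set $R=R_0$ and write $\bet=\bb/R$,
$\mathbf v=\bn+\bet$, and $\vh=\mathbf v/v$.

The first correction arises because the spin lags behind the field. In a frame
which follows $\vh$, a transverse term of frequency
$f_v=|d\vh/dt|/2\pi$ couples $m$ to $m\pm1$, with squared matrix elements
$f_v^2[F(F+1)-m(m\pm1)]/4$. To second order in $B$ the Zeeman shifts of the
levels, in frequency units, are
\begin{equation}
\pm\left[(p\mp a/2)\,mB+\tfrac16\beta(4-m^2)B^2\right],
\end{equation}
with the upper signs for $F=2$. The resulting differential shift is
\begin{align}
&f_v^2\left[\frac{3/2}{(p-\frac a2)B-\frac16\beta B^2}
-\frac{1}{(p-\frac a2)B-\frac12\beta B^2}
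-\frac{1/2}{(p+\frac a2)B+\frac16\beta B^2}\right]\nonumber\\
&\qquad\simeq\frac{f_v^2}{2p^2}\left(\frac aB-\frac\beta3\right).
\end{align}
If $\be$ is the direction of $\dot\bn$, its time average is
\begin{equation}
D_s=\frac{a}{2p^2R}\av{\frac{|\dot\bn|^2}{4\pi^2}
\left[1-(\vh\cdot\be)^2\right]\left(\frac1{v^3}-\frac1{9v^2}\right)}.
\label{eq:Ds}
\end{equation}

The second correction is the kinetic energy of the micromotion, which is
familiar in TOP traps~\cite{Muller00}. An oscillating force $\mathbf F$ adds
$\av{|I[\mathbf F]|^2}/2M$ to the potential~\cite{Landau}, where $I$ denotes the
zero-mean time integral of the oscillating part of its argument. Up to the signs
of their components, the Zeeman forces are $2B_q'E_\pm'(B)\Gamma\vh$, with
$\Gamma=\mathrm{diag}(\frac12,\frac12,1)$. We have $E_+'+E_-'=2hp$ and
$E_+'-E_-'=h(-a+2\beta B)$. Subtracting the two kinetic energies and using
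Eq.~(\ref{eq:omega}) gives\footnote{The geometric force is odd in time, so it
has no cross term with the Zeeman force, and its square is the same for both
states.}
\begin{equation}
D_m=-\tfrac32aR\,\omega_z^2
\av{I[\Gamma\vh]\cdot I[\Gamma(\vh-\tfrac23\bn)]}.
\label{eq:Dm}
\end{equation}

The operation $I$ divides the rms value of a periodic function by at least
$2\pi f$. Together with Eq.~(\ref{eq:speed}) this yields
\begin{equation}
|D_s|\le\frac{a\,(12Lf)^2}{2p^2R\,(1-\eta)^3},\qquad
|D_m|\le\frac52aR\,\frac{\nu_z^2}{f^2}.
\end{equation}
If we take $f\propto\sqrt{\nu_z}$, both corrections vanish in proportion to
$\nu_z$, and Eq.~(\ref{eq:bound}) is recovered in the limit of a weak trap.

\subsection{Compensating the Corrections}

At practical trap frequencies $D_s$ and $D_m$ are far larger than the residual
in Eq.~(\ref{eq:result}), but most of their variation can be tuned away. Let
$Y(\bn)$ be a real spherical harmonic of degree $l$. We multiply the dwell time
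at $\bn$ by $1+\epsilon_1Y$ and the amplitude by $1+\epsilon_2Y$. For $l\ge2$,
Eq.~(\ref{eq:legendre}) and its derivative with respect to $R$ show that $D$
changes, to first order, by
\begin{equation}
-\frac{(-1)^laR}{2l+1}\,Y(\hat\bb)
\left[\frac{\epsilon_1-(l+1)\epsilon_2}{2l+3}\,\eta^{l+2}
-\frac{\epsilon_1-(l-1)\epsilon_2}{2l-1}\,\eta^{l}\right].
\end{equation}
The coefficients of $\eta^lY$ and $\eta^{l+2}Y$ can thus be set independently.
The $\eta^2$ term is set by $R$.

For $l=1$ the $\beta B^2$ term contributes as well, and the change is
$aR(\epsilon_1-2\epsilon_2)(\eta^3/15-\eta/9)Y$. This controls the cubic term
only in combination with the linear one. A separate linear term is obtained by
opening a thin ribbon between the outward and return passes. The ribbon restores
a small geometric shift, which is harmonic and has a gradient proportional to
the integral of $\bn$ over its signed area.

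The functions $\eta^lY$ and $\eta^{l+2}Y$ span the biharmonic polynomials, those
annihilated by $\nabla^4$. For $L\ge13$ the averages used above are exact
through sixth order in $\eta$ for all $l\le6$, so any small biharmonic term up
to that order can be removed. The lowest term which cannot be removed is the
isotropic part of the quartic one. We now evaluate it for large $L$, and find
that $D_s$ and $D_m$ contribute with opposite signs.

As $L$ grows, $\lambda\to1$ and $w\to\frac\pi2|\sin\theta|$. Also $W\to1$ in the
mean square, since its oscillating terms have coefficients of order $1/J$ with a
bounded sum. The height $\zeta=\cos\theta$ then moves at the constant speed
$8f$, and the velocity $\dot\bn$ becomes azimuthal with magnitude $16Lf$. The
scales of the two corrections are
\begin{equation}
A_s=\frac{a}{2p^2R}\left(\frac{8Lf}{\pi}\right)^2,\qquad
A_m=\frac32aR\left(\frac{\omega_z}{8f}\right)^2 .
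\end{equation}

In Eq.~(\ref{eq:Ds}) we use the identity
\begin{equation}
\frac{1-(\vh\cdot\be)^2}{v^3}=\frac{2}{3v^3}-\frac13(\be\cdot\nabla)^2\frac1v ,
\end{equation}
whose last term is harmonic. Equation~(\ref{eq:shell}) gives
$\av{v^{-3}}=1/(1-\eta^2)$ and
$\av{v^{-2}}=1+\eta^2/3+\eta^4/5+\eta^6/7+\cdots$. The remaining term is
$(\vh\cdot\be)^2/v^2=(\bet\cdot\be)^2/v^4$. The even part of $v^{-4}$ is
$1+(12c^2-2)\eta^2+(80c^4-48c^2+3)\eta^4+\cdots$, and averaging over $\bn$ gives
\begin{equation}
\av{\frac{(\bet\cdot\be)^2}{v^4}}=\tfrac12y\,\eta^2+(y-y^2)\,\eta^4
+\left(\tfrac32y-4y^2+\tfrac83y^3\right)\eta^6+\cdots,
\end{equation}
where $y=\sin^2\vartheta$ and $\vartheta$ is the polar angle of $\bet$. The
spherical mean of $y-y^2$ is $2/15$, and the last bracket lies between 0 and
$1/6$. The isotropic quartic term of $D_s$ is therefore
\begin{equation}
\left[\tfrac23-\tfrac19\left(\tfrac15-\tfrac2{15}\right)\right]A_s\eta^4
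=\tfrac{89}{135}A_s\eta^4,
\end{equation}
and its sixth-order term, less the harmonic part, is below $0.67A_s\eta^6$.

In Eq.~(\ref{eq:Dm}) the rapid azimuthal oscillations are suppressed by the time
integration, and we may replace $\vh=\nabla v$ by its azimuthal average
$\sum_lP_l(\zeta)\nabla\phi_l$, where
\begin{equation}
\phi_l=(-1)^lP_l(\cos\vartheta)
\left[\frac{\eta^{l+2}}{2l+3}-\frac{\eta^l}{2l-1}\right].
\end{equation}
For $l\ge1$ let $Q_l=(P_{l+1}-P_{l-1})/(2l+1)$, the integral of $P_l$ which
vanishes at $\zeta=\pm1$. In half a period $\zeta$ runs through
$0\to-1\to1\to0$. It passes each value twice, and at the two passages
$8fI[P_l]$ equals $Q_l(0)\pm Q_l(\zeta)$. In the other half period the signs of
these integrals are reversed. Hence
\begin{align}
D_m&=-A_m\Big[\sum_{l,l'\ge1}S_{ll'}\,\Gamma\nabla\phi_l\cdot\Gamma\nabla\phi_{l'}
-\tfrac23\sum_{l\ge1}S_{1l}\,\partial_z\phi_l\Big],\label{eq:DmL}\\
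S_{ll'}&=Q_l(0)Q_{l'}(0)+\tfrac12\int_{-1}^1Q_lQ_{l'}\,d\zeta .
\end{align}
The symmetric matrix $S$ vanishes for odd $l+l'$, so that $D_m$, like $D_s$, is
even in $\bet$. The elements we need are
\begin{gather}
S_{11}=\tfrac{23}{60},\quad S_{13}=-\tfrac{121}{1680},\quad
S_{15}=\tfrac1{32},\quad S_{33}=\tfrac{443}{20160},\quad
S_{35}=-\tfrac1{128}-\tfrac1{693},\nonumber\\
S_{22}=\tfrac2{105},\quad S_{24}=-\tfrac1{315},\quad
S_{26}=0,\quad S_{44}=\tfrac2{693}.
\end{gather}

Write $\Gamma\nabla\phi_l=\mathbf G_l+\mathbf H_l$, with parts of degree $l-1$
and $l+1$ respectively. Terms containing the constant vector $\mathbf G_1$ are
biharmonic, as is the last sum in Eq.~(\ref{eq:DmL}). In terms of the
cylindrical components $(\rho,z)$ of $\bet$,
\begin{align}
\mathbf H_1&=-\tfrac15\,(z\rho,\ 3z^2+\rho^2), &
\mathbf G_3&=\tfrac15\,(-\tfrac32z\rho,\ 3z^2-\tfrac32\rho^2),\nonumber\\
\mathbf G_2&=\tfrac13\,(\tfrac12\rho,\ -2z), &
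\mathbf H_2&=\tfrac17\,(\tfrac12z^2\rho-\rho^3,\ 4z^3+z\rho^2).
\end{align}
On the unit sphere the means of $z^4$, $z^2\rho^2$ and $\rho^4$ are $3/15$,
$2/15$ and $8/15$, and $\mathbf G_2\cdot\mathbf G_4$ averages to zero by
orthogonality. The isotropic quartic term of $D_m$ is then
\begin{equation}
-\left[\tfrac{49}{375}S_{11}-\tfrac{6}{125}S_{13}+\tfrac{21}{250}S_{33}
-\tfrac15S_{22}\right]A_m\eta^4=-0.0516\,A_m\eta^4 .
\end{equation}

For the sixth-order term we use the Bernstein--Szeg\H{o} inequality,
$T'^2+k^2T^2\le k^2\max T^2$ for a real trigonometric polynomial $T$ of degree
at most $k$. It gives $|\mathbf G_l|\le l\eta^{l-1}/(2l-1)$ and
$|\mathbf H_l|\le(l+2)\eta^{l+1}/(2l+3)$. After the biharmonic terms are
dropped, the coefficient of $A_m\eta^6$ is bounded by
\begin{equation}
\tfrac23\big(|S_{13}|+S_{15}+S_{33}+|S_{35}|\big)
+\tfrac{16}{49}\big(S_{22}+2|S_{24}|+S_{44}\big)+\tfrac8{11}|S_{24}|<0.102 .
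\end{equation}

Our third result is that the whole quartic term, including the Breit--Rabi
residual, disappears when
\begin{equation}
\tfrac{89}{135}A_s+\gamma R^4=0.0516\,A_m .
\label{eq:magicf}
\end{equation}
Neglecting the very small term $\gamma R^4$, this fixes a magic sweep frequency,
and with it the size of the leading term which is left:
\begin{equation}
f\simeq475~\mathrm{Hz}\,\sqrt{\frac{\nu_z/\mathrm{Hz}}{L}},\qquad
|D(\bb)-D(0)|\lesssim2A_s\eta^6\simeq4\times10^{-3}L\,\nu_z\,\eta^6 .
\label{eq:sixth}
\end{equation}
The coefficients here are the large-$L$ ones. At finite $L$ they are modified,
and a fifth-order term appears whose coefficient, in units of $A_s$, vanishes as
$L\to\infty$. We have not calculated these modifications, so the numbers drawn
from Eq.~(\ref{eq:sixth}) are estimates rather than bounds.

\section{APPLICATIONS, LIMITATIONS, AND CONCLUSIONS}

Table~\ref{tab:compare} compares the mismatch of the potentials at an energy
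typical of a 1~$\mu$K cloud, for which $\eta=0.2$. The last entry refers to a
weak trap, such as could be used in free fall, with $\nu_z=10$~Hz and
$f\simeq420$~Hz. With the finite-frequency corrections included, the estimated
mismatch is still about a hundred times smaller than that of the rf-dressed
trap.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
\hline
Trap & Mismatch (Hz)\\
\hline
Static, at $B_m$ & $0.35$\\
Rf-dressed~\cite{Kazakov15} & $\gtrsim4\times10^{-3}$\\
Uniform sphere, Eq.~(\ref{eq:main}) & $1.6\times10^{-7}$\\
Waveform with $L=13$, Eq.~(\ref{eq:bound}) & $<2.1\times10^{-7}$\\
The same at finite $f$, compensated, Eq.~(\ref{eq:sixth}) & $\sim3\times10^{-5}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:compare}Differential shift, relative to the trap center, at
a potential energy of $h\times20$~kHz and without gravity. The rf-dressed value
is inferred from the reduction of almost two orders of magnitude quoted in
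Ref.~\cite{Kazakov15}.}
\end{table}

A clock must also tolerate noise in its coil currents. The mean transition
frequency on a single sphere depends on the amplitude, with slope
$-a+2\beta R_0=-929$~Hz/G. This dependence can be removed by varying $R$
independently of $\bn$. Dropping $\gamma$, the potentials remain matched if
$\av{1/R}=3/2B_m$, and $D(0)$ is stationary against a change of scale if
$\av{R^2}=B_m\av R$. For $R=\bar R(1+\epsilon\cos\psi)$, with $\psi$ advancing
uniformly, these conditions read
\begin{equation}
\bar R\sqrt{1-\epsilon^2}=\tfrac23B_m,\qquad
\bar R\left(1+\tfrac12\epsilon^2\right)=B_m .
\end{equation}
They give $\epsilon^4+13\epsilon^2=5$, so that $\epsilon=0.611$ and
$\bar R=2.72$~G. In the time-averaged description the transition is then
insensitive to static fields of up to 1.05~G in any direction. By isotropy,
$D(0)$ is also insensitive to first order to the gain of each of the three coil
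pairs.

Several limitations should be kept in mind. The reversals of our waveform last
about $1/8Jf$, which is 0.8~$\mu$s in the example above, or eight times the
inverse Larmor angular frequency. We have not calculated the spin-flip loss, and
a tighter trap would need gentler reversals. Supporting the atoms against
gravity requires $\nu_z>23$~Hz, and the sag then adds to $\eta$ in
Eq.~(\ref{eq:sixth}). Thus, although Eq.~(\ref{eq:result}) holds with gravity,
we have demonstrated an advantage over rf dressing at finite frequency only for
weak traps.

In addition, the cancellation applies to whole periods of the sweep, so Ramsey
pulses must be synchronized with it. A fractional error in $R$ produces the same
first-order mismatch as an equal error in the bias of a static magic trap, about
1~mHz per part in $10^5$ at the energy of Table~\ref{tab:compare}. Collisional
shifts~\cite{Harber02} and nonuniformity of the bias coils are not addressed
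here, and would probably set the limit in an experiment.

To summarize, sweeping the bias field of a TOP trap over a sphere of radius
$2B_m/3$ extends the coincidence of the \oneminusone\ and \twoone\ equilibrium
positions to a coincidence of the entire time-averaged potentials, as closely
and over as large a range as any uniform bias field allows. The cancellation
uses only the linear and quadratic Zeeman terms, and so carries over to the
corresponding pairs of states in other alkalis. It may be of use for trapped
clocks, and for binary condensates in which any difference between the
components should come from their interactions alone.

\end{document}
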